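# Contact interactions destroy dynamical localization in a kicked three-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**A periodically kicked atom stops absorbing energy because of quantum interference. Experiments lasting about a thousand kicks show that collisions can restart the absorption, but cannot decide whether it continues or whether weak interactions leave a localized phase. We prove that any number $N\ge2$ of bosons with zero-range interactions, in a ring with sufficiently soft transverse confinement, delocalize at every nonzero scattering length, every nonzero kick strength and every period. All states outside a nowhere dense subspace have unbounded energy, and generic states show power-law growth along a sequence of times. In a guide of large finite depth $D$, an explicit condensate reaches an energy of almost $\sqrt D$ within a time polynomial in $D$. The proof covers $\delta$-kicks and finite pulses, and uses no mean-field, kinetic or random-phase approximation.**

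Whether interactions allow a driven isolated system to avoid heating is a basic question of nonequilibrium physics. The quantum kicked rotor is a natural test case, because its single-particle energy saturates [1,2]. Bourgain proved this saturation for smooth initial states and weak $\delta$-kicks, outside a set of periods and quasimomenta of small measure [3]. Localization at all couplings was recently proved for a related tight-binding model [4].

The interacting problem is less settled. Cao *et al.* observed that collisions in a three-dimensional condensate end the localized plateau, with energy growth $n^\alpha$, $\alpha\approx0.4$–$0.6$, in the kick number $n$ [5]. Delocalization was also seen in one-dimensional tubes [6]. Later experiments reported many-body dynamical localization in one dimension [7] and a transition between localized and diffusive phases in three dimensions [8]. Theory for contact interactions has relied on mean-field simulations [9] and on mappings and numerics in one dimension [10–12], where two bosons appear to stay localized [11]. Rigorous instability results exist for specially tuned periods or drives [13]. We know of no earlier proof that contact interactions destroy dynamical localization.

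Here we give such a proof. We set $\hbar=1$ and the mass to $1/2$. The coordinate $z$ runs around a ring of circumference $2\pi$, with any quasimomentum $\beta$. The Hamiltonian is

$$H(t)=H+\kappa f(t)\sum_{j=1}^N\cos z_j,\qquad H=\sum_{j=1}^N\big[-\Delta_j+w(x_j)+v(y_j)\big]+\text{contact interactions}.$$

The interactions have scattering length $a\neq0$ (Methods), and $\kappa\ne0$. The guide potentials $w,v\geq0$ are smooth, with bounded derivatives of order two and higher. They vanish on an interval $[-\ell,\ell]$, $\ell\le1$, which may be arbitrarily short.

The pulse train $f$ has period $T$ and an order $m$. For $m=0$ it consists of $\delta$-kicks. For $m\ge1$ each pulse is bounded, piecewise continuous, symmetric about its centre and shorter than $T$, and it starts as $t^{m-1}/(m-1)!$. Square pulses have $m=1$, and the trapezoids of Ref. [5] have $m=2$.

Let $U$ be the one-period propagator, starting just before a pulse. We write $\|\psi\|_Q^2=\langle\psi,(H+c_0)\psi\rangle$, with a constant $c_0$ that makes $H+c_0\ge1$. The bosonic states of finite energy form a Hilbert space $\mathcal Q$, and the energy after $n$ kicks is $E(n)=\|U^n\psi\|_Q^2$.

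Some states must be excluded. A bosonic state that is antisymmetric in the $x_j$ and also in the $y_j$ never interacts. To state our condition, let $\chi_{12}$ be the coefficient of $1/r_{12}$ in $\psi$ at contact. It depends on the pair position $\mathbf R=(X,Y,Z)$ and on the other atoms. Put $\delta=\ell/200$ and

$$\Gamma(\psi)=\langle \cos Z\;g\otimes S,\ \chi_{12}\rangle .$$

Here $g(\mathbf R)$ is smooth and supported in $|\mathbf R|<\delta$. The function $S(\mathbf r_3,\dots,\mathbf r_N)$ is smooth, compactly supported in $|x_j|<\delta$, $|y_j|>\ell$, and antisymmetric under permutations of the $x_j$ alone. For $N=2$ we take $S=1$. We call $\psi$ *bright* if $\Gamma(\psi)\ne0$ for some such $g$ and $S$.

The other states form a closed, nowhere dense subspace of $\mathcal Q$. A Gaussian condensate with slightly tilted transverse axes and the usual pair correlations is bright for every $N$ (Methods).

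Our first result concerns a guide that rises slowly in one direction. It may be arbitrarily tight near its axis. Below, $\langle x\rangle=(1+x^2)^{1/2}$, and $c,C$ are positive constants.

**Theorem 1.** *Let $0<\gamma<1/(2m+2)$. Suppose that $|w^{(j)}(x)|\le C_j\langle x\rangle^{\gamma-j}$ for all $j\ge0$, that $w\ge c|x|^\gamma-C$, and that $v\ge cy^2-C$. Put*

$$d=N\Big(2+\frac1\gamma\Big),\qquad \sigma_*=\frac{2-4(m+1)\gamma}{2-\gamma}.$$

*Then the following hold for every $N\ge2$, $a\neq0$, $\kappa\ne0$, $T$ and $\beta$.*

*(a) Every bright state has unbounded energy, with $\max_{j\le n}E(j)\ge c\,(\log n)^{1/(2d+1)}$.*

*(b) Let $\alpha<\sigma_*/(3d+2)$. For every $n$, some state has $\max_{j\le n}E(j)\ge c\,n^\alpha E(0)$. The states with $\limsup_n E(n)/n^\alpha=\infty$ form a dense $G_\delta$ subset of $\mathcal Q$.*

In particular, (a) holds at the parameters for which the same condensate without interactions has bounded energy [3].

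Our second result gives a power law for each bright state. It concerns guides that are harmonic up to a depth $D$ and then level off, as optical guides do.

**Theorem 2.** *Let $B=5N+5+4m$ and $0<\eta<1$. Suppose that $w(x)\ge D$ for $|x|\ge C\sqrt D$, that $v(y)\ge D$ for $|y|\ge C\sqrt D$, and that $|w^{(j)}(x)|\le C_jD\langle x\rangle^{-j}$ for all $j\ge0$ and $|x|\le D^{B+2}$. Then, for a bright state and large $D$,*

$$\frac1n\sum_{j=1}^nE(j)\ \ge\ c\,n^{(1-\eta)/B}\qquad\text{at } n=\lfloor D^{B/(2-\eta)}\rfloor .$$

*The constant $c$ and the threshold for $D$ depend on the guide only through $\ell$ and the constants in its bounds. They depend on the state only through $g$, $S$, an upper bound on $E(0)$ and a lower bound on $|\Gamma(\psi)|$.*

Thus no bound on the absorbed energy is uniform in the depth. A single guide can also meet the hypotheses for a sequence $D_i\to\infty$. Take $w$ and $v$ parabolic outside the flat bottom, and interrupt $w$ by long plateaus at rapidly increasing heights $D_i$. In this terraced guide, **every bright state has $E(n)\ge n^\alpha$ infinitely often, for every $\alpha<1/B$.**

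The mechanism is the emission of fast pairs. The onset of a pulse distorts the $1/r$ singularity of two colliding atoms and ejects them with momenta of order $k$, with probability of order $k^{-5-4m}$. For $\delta$-kicks this is the known $\omega^{-7/2}$ tail of the dynamic structure factor, whose weight is Tan's contact [14]. Transverse motion is also a known heating channel in shaken lattices [15].

The new step is to show that emissions from different kicks cannot cancel in the exact many-body dynamics. We construct an approximation $\Gamma_k$ to $\Gamma$ such that

$$\sum_{j=1}^n|\Gamma_k(U^j\psi)|^2\le C\,k^{3+4m}\max_{0\le j\le n}E(j)\tag{1}$$

for as long as an atom of momentum $k$ cannot return. This is a smoothing estimate in the sense of Kato [16]. A state of low energy must recur [17], and so must keep emitting. Counting the available states, following Guarneri [18], turns this conflict into the two theorems.

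These results have limits. They are lower bounds, with exponents far below the measured value near $1/2$, which we do not derive. They do not cover an infinitely deep harmonic guide or the thermodynamic limit. The proof uses the zero range of the interaction and the sharp onset of the pulses. The resulting time scales may be very long, so there is no conflict with the plateaus observed in Refs. [5,8].

In conclusion, the breakdown of localization seen over hundreds of kicks in Ref. [5] is, in softly confined rings, an exact property of the quantum dynamics at arbitrarily long times. It has no threshold in interaction or kick strength, and two atoms suffice.

## Methods

**Contact Hamiltonian.** We use the construction of Refs. [19,20]. Fix a small $b<1$. Let $\theta(r)\ge0$ be smooth for $r>0$, equal to $1/r-1/a-1$ for $r\le b/2$, and zero for $r\ge b$. Put

$$J=1+\sum_{i<j}\theta(r_{ij}),\qquad u=\psi/J,\qquad W=\sum_j[w(x_j)+v(y_j)].$$

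The operator $H$ is defined by the quadratic form

$$q(\psi,\psi)=\int J^2|\nabla u|^2+\int\Big(W-\frac{\Delta J}{J}\Big)|\psi|^2$$

on all $\psi\in L^2$ for which $u\in H^1$ and the integrals converge. Here $\Delta J$ is computed away from contact and is bounded. Since $J\ge1$, the form is closed. We take $c_0=1+\sup|\Delta J/J|$.

Away from contact, $H$ acts as $H_0=-\Delta+W$. An isolated pair obeys the Bethe–Peierls condition $\psi\propto1/r-1/a$. For $N\ge3$ the construction adds a few-body repulsion of range $b$ that prevents the Thomas collapse. We define the form on all of $L^2$, so test functions need not be symmetric. Three properties are needed.

First, $r_{ij}J\ge c$ for $r_{ij}<b/2$. Hence $u$ is an $H^1$ function of $r_{ij}$ along almost every ray. Let $\chi_{ij}$ be the angular mean of its limit at $r_{ij}=0$. The one-dimensional Sobolev inequality gives, for $r<b/2$,

$$\|\chi_{ij}\|^2\le C\|\psi\|\,\|\psi\|_Q,\qquad \int_{r_{ij}<r}\frac{|u|^2}{r_{ij}^2}\le Cr\,\|\psi\|\,\|\psi\|_Q .\tag{2}$$

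Second, the lattice changes $J\nabla u$ only by a bounded multiple of $\psi$ at a kick, or at a bounded rate during a pulse. Therefore

$$\|\psi(t)\|_Q\le\|\psi(0)\|_Q+C(1+|t|)\|\psi\|.\tag{3}$$

Third, let $F$ be smooth and rapidly decreasing, and let $\tau_{ij}F$ be its restriction to $\mathbf r_i=\mathbf r_j$. Then $F$ is in the form domain, and

$$q(F,\psi)-\langle H_0F,\psi\rangle=\int\nabla\cdot\big[(J\nabla\bar F-\bar F\nabla J)u\big]=-8\pi\sum_{i<j}\langle\tau_{ij}F,\chi_{ij}\rangle .$$

The middle integral is taken away from contact and is linear in $J$. The constant term of $J$ contributes zero, and each $\theta(r_{ij})$ leaves a boundary term on a small sphere. If $F(t)$ solves the *noninteracting* kicked equation and $\psi(t)$ the interacting one, it follows that

$$\frac{d}{dt}\langle F,\psi\rangle=8\pi i\sum_{i<j}\langle\tau_{ij}F,\chi_{ij}\rangle .\tag{4}$$

The kicks preserve $\langle F,\psi\rangle$.

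**Bright condensates.** Let $\phi=e^{i\beta z-x^2-y^2-\mu xy}$ with $0<|\mu|<2$, and let $\zeta$ be a smooth short-range cutoff equal to one near zero. Consider

$$\psi=\Big(1-a\sum_{i<j}\frac{\zeta(r_{ij})}{r_{ij}}\Big)\prod_j\phi(\mathbf r_j).$$

This equals $-aJ\prod\phi$ plus a smooth function. So it lies in $\mathcal Q$, and $\chi_{12}=-a\,\phi(\mathbf R)^2\prod_{j\ge3}\phi(\mathbf r_j)$. Antisymmetrizing in the $x_j$ gives a nonvanishing factor times $\det(e^{-\mu x_iy_j})_{i,j\geq3}$. This determinant is nonzero when the $x_i$ are distinct and the $y_j$ are distinct, so $\psi$ is bright.

**Test wave.** Choose a function $\varphi$ on $\mathbb R^3$ with Fourier transform $\hat\varphi(\xi)=\varrho(|\xi|)\,\Omega(\xi/|\xi|)$. The smooth function $\varrho\ge0$ is nonzero and supported in $[1,1.1]$. The smooth function $\Omega$ is supported in a small cap around the positive $x$ axis, with

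$$\int\Omega(\omega)\,d\omega=0,\qquad\int\Omega(\omega)\,\omega_z^2\,d\omega\neq0.$$

With $\mathbf r=\mathbf r_1-\mathbf r_2$, let $F(t)$ be the noninteracting kicked solution with

$$F(0^-)=k^{3/2}\varphi(k\mathbf r)\,g(\mathbf R)\,S,$$

smoothly cut off to $|z_1-z_2|<1$. It describes a fast pair with no $s$-wave component, together with slow spectators that never meet each other.

A quantity is *negligible* if it is $O(k^{-M})$ for every $M$. Fix a small $\varepsilon>0$ and put $t_0=k^{-2+\varepsilon}$. Call $(k,n)$ *admissible* if there is a radius $\rho$, bounded by a fixed power of $k$, such that

$$10k(n+1)T\le\rho,\qquad |w^{(j)}(x)|\le C_jk^{2-\eta}\langle x\rangle^{-j}\quad(|x|\le2\rho,\ j\ge0),\tag{5}$$

with $\eta>0$ fixed. Write $h=-\partial_{x_1}^2+w(x_1)$. The following two lemmas are proved in the Supplementary Materials.

**Lemma 1.** *Let $(k,n)$ be admissible and $|t|\le(n+1)T$.*

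*(i) The trace $\tau_{12}F(t)$ is negligible for $|t|\ge t_0$. All other traces $\tau_{ij}F(t)$ are negligible for every such $t$.*

*(ii) For $|t|\ge T$, the wave $F(t)$ is negligible outside the set where $|x_1|\ge kT/3$ and $|x_1-x_j|\ge2$ for all $j\ge2$.*

*(iii) Up to a negligible error, $F=h\tilde F$. Here $\tilde F$ is a noninteracting solution with $\|\tilde F\|\le Ck^{-2}$, and $\tilde F(0)$ is negligible outside $|x_1|<\ell$.*

**Lemma 2.** *For $0<|t|\le t_0$,*

$$\tau_{12}F(t)=k^{-1/2-2m}\big[\Lambda(k^2t)\,\Phi+\mathcal R(t)\big],\qquad\|\mathcal R\|+k^{-2}\|\partial_t\mathcal R\|\le Ck^{-1}.$$

*The function $\Lambda(s)$ vanishes for $s<0$. It is smooth and rapidly decreasing with its derivatives for $s\ge0$, and $\int\Lambda\ne0$. The vector $\Phi$ is $\cos Z\,g\otimes S$, multiplied for $m=0$ by the phase of one kick at $\mathbf r_1=\mathbf r_2$.*

**Emission bound.** For the solution with $\psi(0^-)=\psi$, define

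$$\Gamma_k(\psi)=\frac{k^{5/2+2m}}{\int\bar\Lambda}\int_{-t_0}^{t_0}\langle\tau_{12}F(t),\chi_{12}(t)\rangle\,dt .$$

This functional satisfies

$$|\Gamma_k(\psi)|^2\le C\|\psi\|\|\psi\|_Q,\qquad|\Gamma_k(\psi)-\Gamma(\psi)|\le Ck^{-1/2}\|\psi\|_Q,\qquad|\Gamma_k(\psi)|^2\le Ck\|\psi\|^2.\tag{6}$$

The first bound follows from (2), (3) and Lemma 2.

For the second, use $\|\psi(t)-\psi(0^+)\|\le Ct^{1/2}\|\psi\|_Q$ for small $t>0$. By (2), $\|\chi_{12}(t)-\chi_{12}(0^+)\|\le Ct^{1/4}\|\psi\|_Q$. For $m=0$, the kick phases in $\Phi$ and $\chi_{12}(0^+)$ cancel. Lemma 2 then gives the bound.

For the third, let $\mathcal G=(H+c_0+k^2)^{-1}$. By (2), the contact amplitude of $\mathcal G\psi$ has norm at most $Ck^{-3/2}\|\psi\|$. For $0<|t|\le t_0$ the Schrödinger equation reads

$$\psi=i\partial_t\mathcal G\psi+\mathcal G\Big(c_0+k^2-\kappa f\sum_j\cos z_j\Big)\psi .$$

Insert this into $\Gamma_k$ and integrate by parts on each side of $t=0$. By Lemma 2, every term is at most $Ck^{2}k^{-3/2}\|\psi\|$.

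**Proposition.** *For admissible $(k,n)$ with $k$ large, inequality (1) holds. Moreover, for every $M$,*

$$\sum_{j=1}^n|\Gamma_k(U^j\psi)|^2\le Ck^{5+4m}\|\psi\|^2+C_Mk^{-M}\|\psi\|_Q^2.\tag{7}$$

*Proof.* Take coefficients with $\sum_{j=1}^n|c_j|^2=1$. Put $\mathbf F(t)=\sum_jc_jF(t-jT)$, and define $\tilde{\mathbf F}$ from $\tilde F$ in the same way. Both solve the noninteracting equation. Integrate (4) from $0$ to $(n+1)T$. By Lemma 1(i), only the windows $|t-jT|\le t_0$ contribute, so

$$\Big|\sum_j\bar c_j\Gamma_k(U^j\psi)\Big|\le Ck^{5/2+2m}\max_{t\in\{0,(n+1)T\}}|\langle\mathbf F(t),\psi(t)\rangle|.\tag{8}$$

The omitted error is a negligible multiple of $\|\psi\|_Q$, by (2), (3) and the polynomial bound on $n$.

Unitarity and periodicity give

$$\langle F(t-jT),F(t-lT)\rangle=\langle F(0),F((j-l)T)\rangle.$$

For $j\ne l$ this is negligible by Lemma 1(ii). Hence $\|\mathbf F\|\le C$, and maximizing over the $c_j$ proves (7).

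The same computation with Lemma 1(iii) gives $\langle\tilde{\mathbf F},h\tilde{\mathbf F}\rangle\le Ck^{-2}$. Let $\zeta_1$ be a smooth cutoff that vanishes if some $|x_1-x_j|\le1$ and equals one if all are at least $2$. On its support, $J$ does not depend on $\mathbf r_1$. Thus $\|h^{1/2}\zeta_1\psi\|\le C\|\psi\|_Q$.

At both endpoints, $\mathbf F=\zeta_1\mathbf F$ up to a negligible error. Up to such errors, therefore,

$$|\langle\mathbf F,\psi\rangle|\le\|h^{1/2}\tilde{\mathbf F}\|\,\|h^{1/2}\zeta_1\psi\|\le Ck^{-1}\|\psi\|_Q .$$

Inserting this into (8), and using (3) for the last period, proves (1). ∎

**Counting states.** Let $P_L$ project onto $H+c_0\le L$ in the bosonic space, and let $\mathcal N(L)$ be its rank. Take a unit vector $\psi$ in its range, and let $r_{\min}=\min r_{ij}$.

Where $r_{\min}<b/2$, we have $J\le C/r_{\min}$ and $|\nabla J|/J\le C/r_{\min}$. By (2), the probability of $r_{\min}<r$ is at most $Cr\sqrt L$. Choose $r=cL^{-1/2}$, and multiply $\psi$ by a cutoff that vanishes for $r_{\min}<r/2$ and equals one for $r_{\min}>r$. The result has norm at least $1/2$ and $H_0$-energy at most $CL$.

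By the min–max principle, $\mathcal N(L)$ is at most the number of levels of $H_0$ below $CL$. These separate into one-dimensional problems, each counted by Neumann bracketing.

- In Theorem 1, the $x$, $y$ and $z$ motions have $O(L^{1/2+1/\gamma})$, $O(L)$ and $O(L^{1/2})$ levels. Hence $\mathcal N(L)\le CL^d$.
- In Theorem 2, take $L=cD$ with $c$ small. The counts are $O(D)$, $O(D)$ and $O(D^{1/2})$. Hence $\mathcal N(L)\le CD^{5N/2}$.

**Proof of Theorem 1.** Condition (5) holds with $\rho=k^{(2-\eta)/\gamma}$. We may therefore take $k=Cn^{1/\nu}$, where $\nu=(2-\eta)/\gamma-1$. Choosing $\eta$ small, we obtain from (1), for any $0<\sigma<\sigma_*$,

$$\frac1n\sum_{j=1}^n|\Gamma_k(U^j\psi)|^2\le Cn^{-\sigma}\max_{0\le j\le n}\|U^j\psi\|_Q^2.\tag{9}$$

*(a)* Write $\psi_j=U^j\psi$, $\mathcal E=\max_{j\le n}E(j)$ and $\Gamma_0=|\Gamma(\psi)|/2>0$. For large $n$, (6) gives $|\Gamma_k(\psi)|\ge\Gamma_0$. Put $r=c\,\mathcal E^{-1/2}$ with $c$ small. By the first bound in (6), for $j\le n$,

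$$\|\psi_j-\psi\|\le4r\quad\Longrightarrow\quad|\Gamma_k(\psi_j)|\ge\Gamma_0/2.$$

For $L=\mathcal E/r^2$ we have $\|(1-P_L)\psi_j\|\le r$. The unit ball in the range of $P_L$ can be covered by

$$\mathcal M\le(3/r)^{2\mathcal N(L)}\le\exp(C\mathcal E^{2d+1})$$

balls of radius $r$. One of them contains $P_L\psi_j$ for at least $(n+1)/\mathcal M$ indices $j\in[0,n]$. If $j_0$ is the first of these, each of them satisfies

$$\|\psi_{j-j_0}-\psi\|=\|\psi_j-\psi_{j_0}\|\le4r.$$

Inequality (9) now gives $n/\mathcal M-1\le Cn^{1-\sigma}\mathcal E$. Hence $\log n\le C\mathcal E^{2d+1}$.

*(b)* Let $\mathcal A=\max_{|j|\le n}\|U^j\|^2_{\mathcal Q\to\mathcal Q}$, and let $\|\cdot\|_*$ be the dual norm on $\mathcal Q$. Fix $g,S$ with $\Gamma\neq0$. For large $n$, (6) gives $\|\Gamma_k\|_*\ge c$, so

$$c/\mathcal A\le\|\Gamma_kU^j\|_*^2=\|\Gamma_kU^jP_L\|_*^2+\|\Gamma_kU^j(1-P_L)\|_*^2 .$$

On the range of $1-P_L$ we have $\|\psi\|\le L^{-1/2}\|\psi\|_Q$. So (6) bounds the last term by $C(\mathcal A/L)^{1/2}$. To bound the other term, average over $1\le j\le n$ and apply (9) to a $\mathcal Q$-orthonormal basis of the range of $P_L$. This gives

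$$c/\mathcal A\le CL^dn^{-\sigma}\mathcal A+C(\mathcal A/L)^{1/2}.$$

Taking $L$ to be a large multiple of $\mathcal A^3$ yields $\mathcal A\ge c\,n^{\sigma/(3d+2)}$.

It remains to remove negative times. Let $\Theta$ be complex conjugation combined with $z_j\to-z_j$ for all $j$, and let $K$ be the propagator of one pulse. The map $\Theta$ preserves $H$ and the boundary conditions. The symmetry of the pulse gives $\Theta K\Theta=K^{-1}$, and hence

$$U^{-j}=K^{-1}\Theta U^j\Theta K.$$

By (3), the forward and backward norms are comparable. This proves the first claim of (b). The range of $\alpha$ is open, so $j^{-\alpha/2}U^j$ is an unbounded family of operators on $\mathcal Q$. The uniform boundedness principle gives the second claim. ∎

**Proof of Theorem 2.** Put $k=D^{1/(2-\eta)}$, $n=\lfloor k^B\rfloor$ and $L=cD$. Condition (5) holds with $\rho=k^{B+2}$.

By the last bound in (6), $\Gamma_k=\langle\Xi,\cdot\rangle$ for a bosonic vector with $\|\Xi\|^2\le Ck$. With $\Gamma_0$ as above, and $D$ large,

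$$\Gamma_0\le|\langle U^j\Xi,U^j\psi\rangle|\le\|P_LU^j\Xi\|+\big(Ck\,E(j)/L\big)^{1/2}.\tag{10}$$

Let $e_l$ be an orthonormal basis of the range of $P_L$. Apply (7) to $U^{-n-1}e_l$, whose energy is bounded by a power of $k$ by (3). Then

$$\frac1n\sum_{j=1}^n\|P_LU^j\Xi\|^2=\frac1n\sum_l\sum_{j=1}^n|\Gamma_k(U^{-j}e_l)|^2\le\frac{CD^{5N/2}k^{5+4m}}{n}\le Ck^{-5N\eta/2}.$$

This tends to zero. Squaring (10) and averaging over $j$ therefore gives

$$\frac1n\sum_{j=1}^nE(j)\ge \frac{cL}{k}\ge c\,k^{1-\eta}.$$

All constants used depend only on the quantities listed in the theorem and on the fixed model parameters. ∎

## Supplementary Materials

### 1. Escape of the fast pair

We first prove a one-dimensional estimate. Let $A(\lambda)$ be smooth, with values in a Hilbert space and support in $[k/2,2k]$. Assume $\|\partial_\lambda^jA\|\le C_jk^{M_0-j}$ for a fixed $M_0$. For $|X'|\le\delta$, consider the initial data

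$$\int e^{i\lambda(x-X')}A(\lambda)\,d\lambda.$$

We claim that, for $t_0\le|t|\le(n+1)T$, its evolution under $-\partial_x^2+w$ is negligible outside the cone

$$k/2\le(x-X')/t\le5k.\tag{S1}$$

On $|x|\le2\rho$, define

$$p_0=(\lambda^2-w)^{1/2},\qquad p_{j+1}=(\lambda^2-w+i\partial_xp_j)^{1/2}.$$

Induction from (5) gives $p_{j+1}-p_j=O(k^{-j-\eta}\langle x\rangle^{-j-1})$. Each $x$ derivative gains $\langle x\rangle^{-1}$, and each $\lambda$ derivative gains $k^{-1}$. The function $e_\lambda=\exp(i\int_0^xp_{M+1})$ satisfies

$$(-\partial_x^2+w-\lambda^2)e_\lambda=i\,\partial_x(p_M-p_{M+1})\,e_\lambda=O(k^{-M}).$$

It equals $e^{i\lambda x}$ on $[-\ell,\ell]$. Also $\int_0^x(p_{M+1}-p_0)=O(k^{-\eta}\log k)$. So $e_\lambda$ is $\exp(i\int_0^xp_0)$ times an amplitude whose $j$th derivative in $\lambda$ is $O(k^{-j})$.

The superposition $\int e^{-i\lambda^2t-i\lambda X'}e_\lambda(x)A(\lambda)\,d\lambda$ has phase $\Psi=\int_{X'}^xp_0-\lambda^2t$, with

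$$\partial_\lambda\Psi=(x-X')(1+O(k^{-\eta}))-2\lambda t,\qquad|\partial^j_\lambda\Psi|\le C_jk^{1-j}(|x-X'|+k|t|).$$

Outside (S1), $|\partial_\lambda\Psi|\ge c(|x-X'|+k|t|)$. Each integration by parts there gains a factor $(k|x-X'|+k^2|t|)^{-1}$.

The superposition is therefore negligible outside the cone when $|t|\ge t_0$. It is negligible for $\rho\le|x|\le2\rho$ at all the times considered, and at $t=0$ it matches the initial data up to a negligible error. Cut it off smoothly in $\rho\le|x|\le2\rho$ and apply Duhamel's formula. The time interval is polynomial in $k$ and $M$ is arbitrary, so the claim follows. Negative momenta are treated by reflection.

*Proof of Lemma 1.* The noninteracting propagator factorizes into $x$, $y$ and $z$ motions, and only the last is kicked.

Restrict the total $x$ momentum $P$ of the pair by a smooth cutoff $\vartheta(P/k)$, equal to one near zero and supported in $|P|\le k/2$. This changes $F$ negligibly. It expresses $F(0)$ as an integral over $|X'|\le\delta$ of packets centred at $x_1=x_2=X'$. Their amplitudes vary on the momentum scale $k$, and the two $x$ momenta lie in $[k/2,2k]$ and $[-2k,-k/2]$.

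Apply (S1) to each atom, and put $t_1=\ell/(10k)$. Up to negligible errors,

$$|x_1-x_2|\ge k|t|\quad(|t|\ge t_0),\qquad |x_1|,|x_2|\ge k|t|/3\geq 6\delta\quad(|t|\ge t_1).$$

The $y$ momenta of the pair are at most $k$, again up to negligible errors. Nonstationary phase for the flat propagator keeps both atoms in $|y|\le\ell/2$ for $|t|\le t_1$. Since $v=0$ there, Duhamel's formula gives the same for the true propagator.

For $|t|\le k^{-1/2}$, expand the transverse propagator of the spectators in powers of $t$. Each term preserves the support of $S$, so the spectators remain in $|x_j|\le\delta$, $|y_j|\ge\ell$ up to a negligible error.

For larger times, conservation of the powers of the transverse Hamiltonian bounds all moments of the transverse momenta. The Heisenberg equation then gives $\|x_j^MS(t)\|\le C_M(1+|t|)^M$. So the spectators remain in $|x_j|\le k|t|/10$, up to a negligible error.

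The fast atoms are thus separated from the spectators in $y$ for $|t|\le t_1$, and in $x$ afterwards. This proves (ii).

To pass to traces, note that $\|F(t)\|_{H^2}$ is bounded by a power of $k$. Indeed, the transverse Hamiltonians are conserved, and $\|\partial_{z_j}^2F\|\le C(k+|t|)^2$. Restriction to a set of codimension three is bounded on $H^{7/4}$. Interpolation after a smooth cutoff therefore turns the separation estimates into negligible traces. Traces between two spectators vanish exactly, because antisymmetry in their $x$ coordinates is conserved. This proves (i).

For (iii), divide the packet amplitudes by the square of the $x_1$ momentum, and call the resulting solution $\tilde F$. Its norm is $O(k^{-2})$. Its initial data are negligible outside $|x_1|<\ell$, where $w=0$. Thus $h\tilde F(0)=F(0)$ up to a negligible error, and $h$ commutes with the noninteracting evolution. ∎

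### 2. The test wave near a pulse

*Proof of Lemma 2.* The spectator factor equals $S(0^\pm)+O(|t|)$ and has a bounded time derivative, so it suffices to treat the pair. Its kinetic energy is $-2\Delta_{\mathbf r}-\tfrac12\Delta_{\mathbf R}$. With $z=z_1-z_2$,

$$\cos z_1+\cos z_2=2\cos Z-\tfrac14z^2\cos Z+O(z^4).$$

Let $G(t,\mathbf R)$ evolve from $g$ under $-\tfrac12\Delta_{\mathbf R}+2\kappa f(t)\cos Z$. Put $\varphi(s)=e^{2is\Delta}\varphi$. Since $\int\Omega=0$, we have $\varphi(s,0)=0$ for all $s$.

Let $f_0$ be the delta function, and let $f_m(s)=s^{m-1}/(m-1)!$ for $m\ge1$. Define $\varphi_1(s)=0$ for $s<0$, and for $s>0$

$$\varphi_1(s)=\int_{0^-}^sf_m(s')\,e^{2i(s-s')\Delta}\,z^2\varphi(s')\,ds' .$$

Our approximate solution is

$$F_{\rm app}=k^{3/2}G(t,\mathbf R)\Big[\varphi(k^2t,k\mathbf r)+\frac{i\kappa}{4}\,k^{-2-2m}\cos Z\ \varphi_1(k^2t,k\mathbf r)\Big].$$

For $|t|\le t_0$, it can be cut off inside the flat part of the guide at negligible cost. For $G$ this follows by expansion in $t$. For $\varphi$ and $\varphi_1$ it follows because their widths grow at most linearly in $s=k^2t$, and $|s|\le k^\varepsilon$.

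Measure errors in the norm $\|(1+k^{-2}H_0)^2\,\cdot\,\|$, with $H_0$ restricted to the pair. The kicked propagator is bounded in this norm for $|t|\le T$, uniformly in $k$. The Sobolev inequality bounds $\|\tau_{12}F\|+k^{-2}\|\tau_{12}H_0F\|$ by $Ck^{3/2}$ times this norm.

The defect of $F_{\rm app}$ has three sources. Their time integrals, including the jump at $t=0$ when $m=0$, are bounded as follows.

- The $O(z^4)$ term acting on $\varphi$ gives $k^{-4-2m+C\varepsilon}$.
- The commutator of $\Delta_{\mathbf R}$ with $\cos Z$ in the correction term gives $k^{-4-2m+C\varepsilon}$.
- For $m\ge1$, the $z$-dependent potential acting on the correction term gives $k^{-4-4m+C\varepsilon}$.

By Duhamel's formula, the error is $O(k^{-4-2m+C\varepsilon})$. For $t\neq0$, the defect multiplied by $k^{-2}$ obeys the same bound pointwise in time. The equation of motion therefore also controls $k^{-2}\partial_t$ of the trace of the error.

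Finally, replace $G(t)$ by $G(0^+)$, at relative cost $O(k^{-2+C\varepsilon})$. For small $\varepsilon$ this gives the stated expansion, with $\Lambda(s)=\tfrac{i\kappa}4\varphi_1(s,0)$.

To evaluate $\Lambda$, use $e^{2is\Delta}z=(z+4is\,\partial_z)e^{2is\Delta}$ and $\varphi(s,0)=0$. These give

$$\big(e^{2i(s-s')\Delta}z^2\varphi(s')\big)(0)=16(s-s')^2\int\xi_z^2\,e^{-2is|\xi|^2}\hat\varphi(\xi)\,\frac{d\xi}{(2\pi)^3}.$$

Integrating against $f_m(s')$, we find for $s>0$

$$\Lambda(s)=\frac{8i\kappa\,s^{m+2}}{(m+2)!}\int\xi_z^2\,e^{-2is|\xi|^2}\hat\varphi(\xi)\,\frac{d\xi}{(2\pi)^3}.$$

This decreases rapidly with all its derivatives, because $\hat\varphi$ is smooth and supported away from zero. Its integral is

$$\int_0^\infty\Lambda(s)\,ds=8i\kappa\int\frac{\xi_z^2\,\hat\varphi(\xi)}{(2i|\xi|^2)^{m+3}}\,\frac{d\xi}{(2\pi)^3}.$$

This is nonzero, since $\kappa\ne0$, $\varrho\ge0$ and $\int\Omega\,\omega_z^2\ne0$. ∎
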